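# A short proof of the classification of partially metric association schemes with a multiplicity three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Dam, Koolen and Park classified the symmetric partially metric association schemes with a multiplicity three. We give a short, computer-free proof of their theorem, including the uniqueness of the schemes. Apart from the complete 4-partite graphs, the graph of the scheme covers a Platonic solid, and commutativity of the Bose–Mesner algebra determines the cover. The cube and its three exceptional covers arise together, from three involutions satisfying $(ab)^2=(bc)^2=(ca)^2$.

## 1. Introduction

All association schemes are symmetric. Let $(X,\{R_0,\dots,R_d\})$ be a scheme with Bose–Mesner algebra $\mathcal M$, and suppose that the graph $\Gamma=(X,R_1)$ is connected. The scheme is *partially metric* if $d=1$ or the pairs at distance two in $\Gamma$ form a single relation $R_2$. It has *a multiplicity three* if some primitive idempotent of $\mathcal M$ has rank three.

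We say that the scheme is *generated by* $\Gamma$ if $\mathcal M$ lies in the Bose–Mesner algebra of every scheme that has $\Gamma$ as a relation. It is then the unique such scheme of minimal rank.

The generalized Petersen graph $GP(n,r)$ has vertices $u_i,v_i$ for $i\in\mathbb Z/n$, and edges $u_iu_{i+1}$, $u_iv_i$, $v_iv_{i+r}$. For $m=1,2,3,6$, the graph $GP(4m,5)$ is, respectively, the cube, the Möbius–Kantor graph, the Nauru graph and the Foster graph F048A.

**Theorem** (van Dam, Koolen and Park [6, Theorem 5.1]). *For a partially metric association scheme with a multiplicity three, the pair $(\Gamma,d)$ is one of the following.*

| $\Gamma$ | $d$ |
|---|---|
| the tetrahedron $K_4$ | $1$ |
| a regular complete 4-partite graph other than $K_4$ | $2$ |
| the octahedron, icosahedron, dodecahedron | $2,\ 3,\ 5$ |
| $GP(4m,5)$ with $m=1,2,3,6$ | $3,\ 5,\ 6,\ 11$ |
| the bipartite double of the dodecahedron | $11$ |

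*The scheme is uniquely determined by $\Gamma$. In the last case it is the bipartite double of the dodecahedron scheme, that is, its direct product with the scheme on two points. In all other cases it is generated by $\Gamma$.*

### Previous work

To my knowledge, the only previous proof is the one in [6]. It has three stages.

1. It reduces to valency three, using results on 2-walk-regular graphs [5], among them a version of Godsil's bound [8], and an extension of the theory of light tails [9].
2. It finds the eigenvalue using light tails, a lemma of Yamazaki [10], and two polynomial equations of degree ten obtained by computer algebra.
3. It enumerates relation-distribution diagrams and settles them with six separate uniqueness and nonexistence propositions. These invoke the uniqueness of the dodecahedron and of the Coxeter graph as distance-regular graphs.

Zhao [11] later mechanized this kind of enumeration for a problem with multiplicity four. Bannai and Bannai [2] classified the primitive schemes with a multiplicity three. Bannai and Zhao [3] classified the schemes whose spherical representation in $\mathbb R^3$ is injective. Neither result treats non-injective representations, where the main difficulty of the theorem lies.

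### What is new

The contribution of this paper is a new proof of the full theorem. It uses no multiplicity bounds, light tails, distribution diagrams or characterizations of distance-regular graphs. Beyond basic facts on Bose–Mesner algebras, it needs only the list of finite subgroups of $SO(3)$ and the simple connectivity of the sphere.

One geometric argument, for all valencies, shows that $\Gamma$ covers a Platonic solid (§3). The covers of the dodecahedron are found by commuting one matrix with the adjacency matrix (§4). The covers of the tetrahedron and cube, and their schemes, are all read off from a single group relation (§5).

Some ingredients have precedents. Spherical representations are standard [4, 8], and their elementary geometry in $\mathbb R^3$ is the method of [2]. The local rigidity used in §3 appears, for valency three, in [6, Lemma 4.1]. Comparing the two ends of a walk is also the idea behind [10, Lemma 2.8]. The graphs $GP(4m,5)$ and their symmetry groups are classical [7].

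## 2. Preliminaries

Let $A$ be the adjacency matrix of $\Gamma$ and $k$ its valency. The algebra $\mathcal M$ consists of the real matrices that are constant on each relation. It is commutative and closed under the entrywise product $\circ$; see [4, Chapter 2]. It contains the $0/1$ matrix of every level set of each of its elements, and hence the distance matrices of $\Gamma$.

The relation matrices are the minimal nonzero $0/1$ matrices in $\mathcal M$. Therefore:

**(P)** Multiplication by a permutation matrix in $\mathcal M$ permutes the relation matrices.

Let $N_\ell$ count the non-backtracking walks of length $\ell$. For $k=3$ we have $N_1=A$, $N_2=A^2-3I$, and $N_{\ell+1}=N_\ell A-2N_{\ell-1}$ for $\ell\ge2$. Thus $N_\ell$ is a polynomial in $A$.

A *covering* $\Gamma\to\Pi$ of connected graphs is a homomorphism that is bijective on each neighbourhood. Lifting a walk of $\Pi$ from $u$ to $v$ gives a bijection from the fibre over $u$ to the fibre over $v$, called *transport*. Inserting or deleting backtracks does not change the transport. Since $\Gamma$ is connected, transport along closed walks is transitive on each fibre.

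We use two classical facts.

**(R)** Suppose a finite subgroup of $SO(3)$ contains rotations of order $k\ge3$ about two different axes. Then the orbit of a unit vector on such an axis is the vertex set of a Platonic solid of valency $k$. This is part of the classification of finite rotation groups [1, §6.12].

**(S)** Up to backtracks, every closed walk in the graph of a convex polyhedron is a concatenation of *lassos*. A lasso goes to a face, once round it, and back the same way. This expresses the simple connectivity of the sphere.

## 3. The graph covers a Platonic solid

Let $E$ be a primitive idempotent of rank three, with $AE=\theta E$. Galois conjugation of entries permutes the primitive idempotents and preserves rank. So we may assume that $\theta\ne-\sqrt5$.

The matrix $\frac{|X|}{3}E$ is the Gram matrix of unit vectors $\hat x$, $x\in X$, that span $\mathbb R^3$. For $(x,y)\in R_i$, the inner product $\langle\hat x,\hat y\rangle$ is a constant $\omega_i$. From $AE=\theta E$ and $JE=0$, where $J$ is the all-one matrix, we get
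$$\sum_{y\sim x}\hat y=\theta\hat x,\qquad \theta=k\omega_1,\qquad \sum_{x\in X}\hat x=0. \tag{1}$$

We have $\omega_1\ne\pm1$, since otherwise connectivity would put all the $\hat x$ on a line. Also $k\ge3$, since otherwise (1) would put them all in the plane spanned by the images of two adjacent vertices.

**Lemma 1.** *Either $\Gamma$ is a regular complete 4-partite graph, or $x\mapsto\hat x$ is a covering of the graph $\Pi$ of a Platonic solid inscribed in the unit sphere.*

*Proof.* If $d=1$, then $|X|-1=3$ and $\Gamma=K_4$. Assume $d\ge2$.

*Case $\omega_2=1$.* Every edge $xy$ lies in a triangle. Otherwise all neighbours of $y$ have image $\hat x$, and (1) gives $k\hat x=\theta\hat y$, contrary to $\omega_1\neq\pm1$.

Suppose that $x_0x_1x_2x_3$ is a geodesic, and let $u$ be a common neighbour of $x_1$ and $x_2$. Then $u$ is within distance two of $x_0$, and $\hat u\ne\hat x_2=\hat x_0$. Hence $u\sim x_0$. Likewise $u\sim x_3$, a contradiction.

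So $\Gamma$ has diameter two, and two vertices are adjacent exactly when their images differ. Thus $\Gamma$ is complete multipartite, with parts of equal size. The images of the parts have equal mutual inner products and sum to zero. They form a regular simplex spanning $\mathbb R^3$, so there are four parts.

*Case $\omega_2\ne1$.* The neighbours of $x$ have $k$ distinct images on a circle with axis $\mathbb R\hat x$. By (1), their centroid is the centre of the circle. At most two distances occur between them, so $k\le5$. They form a regular $k$-gon:

- For $k=3$, this follows from the position of the centroid.
- For $k=4$, the position of the centroid forces a rectangle. It has only two distances, so it is a square.
- For $k=5$, each point has exactly two others at each of the two distances. So the five points are invariant under a nontrivial rotation of the circle, and form a regular pentagon.

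Let $\rho_u$ be the right-handed rotation through $2\pi/k$ about the unit vector $u$, and put $\Omega=\{(\hat x,\hat y):x\sim y\}$. By connectivity, $\Omega$ is the closure of any one of its elements under the two operations
$$(u,v)\mapsto(v,u),\qquad (u,v)\mapsto(u,\rho_uv). \tag{2}$$
These operations commute with $SO(3)$, which is transitive on pairs of unit vectors with inner product $\omega_1$. This has two consequences. First, $(k,\theta)$ determines $\Omega$ up to rotation. Second, the finite group of rotations preserving $\Omega$ is transitive on $\Omega$ and contains every $\rho_{\hat x}$.

By (R), the $\hat x$ are the vertices of a Platonic solid of valency $k$. The inner products other than $\pm1$ between such vertices lie in $\{\pm\frac13,\pm\frac{\sqrt5}3\}$ for $k=3$, in $\{0\}$ for $k=4$, and in $\{\pm\frac1{\sqrt5}\}$ for $k=5$. As $\theta\ne-\sqrt5$,
$$(k,\theta)\in\{(3,-1),\ (3,1),\ (3,\sqrt5),\ (4,0),\ (5,\sqrt5)\}.$$

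These are the parameters of the directed edges of the tetrahedron, cube, dodecahedron, octahedron and icosahedron. The directed edges of each solid are also generated from any one of them by (2). Hence $\Omega$ is the set of directed edges of one of these solids, and $x\mapsto\hat x$ is bijective on neighbourhoods. ∎

If $\Gamma$ has diameter at most two, its distance relations are the relations of the scheme by hypothesis. This settles the complete 4-partite graphs.

From now on, $\Gamma$ covers $\Pi$. Let $D_i$ be the $0/1$ matrix of the pairs whose images are at distance $i$ in $\Pi$. In a Platonic solid the inner product determines the graph distance, so $D_i\in\mathcal M$.

## 4. The octahedron, icosahedron and dodecahedron

**Lemma 2.** *If $\Pi$ is the octahedron or icosahedron, then the covering is an isomorphism. If $\Pi$ is the dodecahedron, then $\Gamma$ is $\Pi$ or its bipartite double.*

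*Proof.* In the first two cases, two different inner products occur among the images of distinct neighbours of a vertex $x$. So $\omega_1\ne\omega_2$, and two neighbours of $x$ are adjacent whenever their images are. Transport round every triangular face is therefore trivial. By (S), the fibres are singletons.

Now let $\Pi$ be the dodecahedron, and let $v$ be a vertex of $\Pi$ with neighbours $v_1,v_2,v_3$. For $i\ne j$, let $\lambda_{ij}$ be the transport round the pentagon $v,v_i,\dots,v_j,v$. Let $P$ and $Q$ be the faces containing $v_2vv_1$ and $v_3vv_1$, respectively. Let $w\ne v$ be the other neighbour of $v_1$ on $Q$. Then $v_2,v,v_1,w$ is the unique geodesic from $v_2$ to $w$.

Two vertices at distance two in $\Pi$ are joined by exactly one path of length three, the long way round their common face. The matrix $M=N_3\circ D_2\in\mathcal M$ records transport along these paths. The block of the equation $MA=AM$ with rows over $v_2$ and columns over $w$ therefore says that the following walks have the same transport:

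- from $v_2$ the long way round $P$ to $v_1$, and then to $w$;
- from $v_2$ to $v$, and then the long way round $Q$ to $w$.

Precede both walks by $v,v_2$ and follow both by $w,v_1,v$. This gives $\lambda_{21}=\lambda_{31}$. The numbering was arbitrary and $\lambda_{ji}=\lambda_{ij}^{-1}$, so all six $\lambda_{ij}$ coincide.

Letting $v$ vary, we obtain a permutation $\tau$ of $X$ with $\tau^2=1$. It is the transport round any face, from any starting vertex and in either direction. Since every edge lies on a face, $\tau$ commutes with transport along edges.

Each lasso thus has transport $\tau$, and it has odd length. By (S), a closed walk of length $\ell$ has transport $\tau^\ell$. The fibres are therefore the sets $\{x,\tau(x)\}$. If they have size one, then $\Gamma\cong\Pi$. If they have size two, then $\Gamma$ is bipartite and each fibre meets both colour classes, so $\Gamma$ is the bipartite double of $\Pi$. ∎

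We now identify the schemes. The octahedron has diameter two and needs no further argument.

Let $\Delta_0,\dots,\Delta_\delta$ be the distance matrices of the icosahedron ($\delta=3$) or dodecahedron ($\delta=5$). The matrix $\Delta_\delta$ is the antipodal permutation, and $\Delta_{\delta-i}=\Delta_\delta\Delta_i$. If $\Gamma=\Pi$, then $\Delta_0,\Delta_1,\Delta_2$ are relation matrices by hypothesis, and by (P) so are all the $\Delta_i$. Hence $d=\delta$ and the scheme is generated by $\Gamma$.

For the bipartite double, put $W=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. The twelve matrices $\Delta_i\otimes I$ and $\Delta_i\otimes W$ lie in $\mathcal M$, since they arise by splitting $D_i$ according to the parity of the distance in $\Gamma$. By hypothesis, $\Delta_0\otimes I$, $\Delta_1\otimes W$ and $\Delta_2\otimes I$ are relation matrices. Applying (P) with $\Delta_5\otimes I$ and $\Delta_0\otimes W$ shows that all twelve are. This is the bipartite double scheme, and $d=11$.

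## 5. The tetrahedron and cube

In both remaining cases, $x\mapsto\mathbb R\hat x$ is a covering $\Gamma\to K_4$. In this section, fibres refer to this covering. Two vertices lie in the same fibre exactly when their images have inner product $\pm1$. So the $0/1$ matrix $F$ of such pairs lies in $\mathcal M$.

The three perfect matchings of $K_4$ lift to involutions $a,b,c$ of $X$, which generate a transitive group $G$. We let permutations act on the right and identify $g$ with the matrix having ones in the positions $(x,xg)$. Then $A=a+b+c$, and $N_\ell$ is the sum of the *reduced* words of length $\ell$, those with no two consecutive letters equal.

On the four fibres, $a,b,c$ act as the three involutions of the regular Klein four-group. Call a word *closed* if it acts trivially on the set of fibres.

### Uniform words

Let $r(x,y)$ be the index of the relation containing $(x,y)$. For a word $w$ and a permutation $\sigma$ of the three letters, let $w^\sigma$ be the relabelled word. Call $w$ *uniform* if $r(x,xw^\sigma)$ depends on neither $x$ nor $\sigma$.

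By the definition of a scheme, $r(x,y)$ determines the multiset $\{r(x,ya),r(x,yb),r(x,yc)\}$. For a uniform word $w$, this gives two rules.

**(U1)** If two of $wa,wb,wc$ are uniform, so is the third.

**(U2)** If one of $wa,wb,wc$ is closed, it is uniform. Indeed, it gives the only member of the multiset whose relation lies in the support of $F$.

The empty word and $a$ are uniform. So is $ab$: each $R_i$ with $i\neq 0$ induces a regular graph of degree $p^1_{1i}$ on the three neighbours of any vertex, and such a graph is empty or complete (cf. [10, Lemma 2.4]). It follows in turn that $abc$ is uniform by (U2), $aba$ by (U1), and $abab$ by (U2).

### The key relation

**Lemma 3.** $(ab)^2=(bc)^2=(ca)^2$.

*Proof.* Put $z_a=(bc)^2$, $z_b=(ca)^2$, $z_c=(ab)^2$, and $S_s=z_s+z_s^{-1}$ for $s\in\{a,b,c\}$. If some $z_s$ has a fixed point, then all three are the identity, because $abab$ is uniform. So assume that none has a fixed point.

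*Step 1: two commutation rules.* If $M\in\mathcal M$ is supported within the fibres, then comparing blocks in $MA=AM$ shows that $M$ commutes with each of $a,b,c$. This applies to
$$T=N_3\circ F=abc+acb+bac+bca+cab+cba$$
and to
$$S=N_4\circ F=S_a+S_b+S_c.$$

Conjugation by $c$ interchanges $abc$ with $cab$, and $bac$ with $cba$. So $c$ commutes with the rest of $T$, that is,
$$acbc+bcac=cacb+cbca. \tag{3}$$
Conjugation by $c$ also inverts $z_a$ and $z_b$, so $c$ commutes with $S_a$ and $S_b$, and hence with $S_c$. By symmetry, each $S_s$ commutes with $G$.

*Step 2: if $g,h\in G$, and $M=g+g^{-1}$ and $M'=h+h^{-1}$ commute with $G$, then they are equal or have disjoint supports.*

Suppose both are nonzero at $(x,y)$, say with $y=xg$. Since $M'$ commutes with $g$ and is symmetric,
$$M'_{x,xg^{-1}}=M'_{xg,x}=M'_{x,xg}>0.$$
So the support of row $x$ of $M$ lies in that of $M'$. The converse inclusion holds in the same way. Such a row has two entries $1$ or a single entry $2$, so the rows are equal. Transitivity of $G$ gives $M=M'$.

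*Step 3: if $S_a\ne S_b$, then $S_c=S_a^2-2I$.*

The equation $acbc=cacb$ is equivalent to $z_a=z_b$, so it fails at some vertex $x$. By (3), we must have $x\,acbc=x\,cbca$. Since $cbc=z_a^{-1}b$, this reads
$$x\,az_a^{-1}b=x\,z_a^{-1}ba.$$
As $aS_a=S_aa$, we have $x\,az_a^{-1}=ya$ for some $y\in\{xz_a,xz_a^{-1}\}$. Hence $y\,ab=xz_a^{-1}ba$, that is, $yz_c=xz_a^{-1}$.

Because $z_c$ has no fixed point, $y=xz_a$, and so $yz_c=yz_a^{-2}$. Now apply Step 2 to $S_c$ and $z_a^2+z_a^{-2}=S_a^2-2I$.

*Step 4: $S_a=S_b=S_c$.*

Otherwise one of them, say $S_a$, differs from both others. Step 3 and its relabelling give $S_b=S_c=z_a^2+z_a^{-2}$. This matrix has zero diagonal, so $S_a$ is a $0/1$ matrix. By Step 2, the matrix $S=S_a+2S_b$ has entry $1$ at $(x,xz_a)$ and an entry at least $2$ at $(x,xz_b)$. These two pairs lie in the same relation, since $abab$ is uniform. This contradicts $S\in\mathcal M$.

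*Step 5: $z_a=z_b=z_c$.*

Otherwise we may assume, after cyclic relabelling, that $xz_a\ne xz_b$ for some $x$. Step 4 gives $xz_a=xz_b^{-1}$, that is, $x\,bcb=x\,aca$.

The only reduced words of length three that act on the fibres as $c$ does are $aca$ and $bcb$. So the last equation says precisely that $N_3$ has entry $2$ at $(x,x\,aca)$. Since $aba$ is uniform, this holds for every vertex and every relabelling. Thus $z_a=z_b^{-1}$, $z_b=z_c^{-1}$ and $z_c=z_a^{-1}$. These equations force $z_a=z_b$, a contradiction. ∎

### The graph

Write $z=(ab)^2=(bc)^2=(ca)^2$. Conjugation by each of $a,b,c$ inverts $z$, and
$$ab=z\,ba,\qquad bc=z\,cb,\qquad ca=z\,ac. \tag{4}$$
Interchanging adjacent letters six times gives
$$abc=z\,bac=z^2\,bca=z^3\,cba=z^4\,cab=z^5\,acb=z^6\,abc. \tag{5}$$
Hence the order $m$ of $z$ divides $6$.

By (4), every word can be rewritten as $z^j$, with $j\geq 0$, times one of
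$$1,\ a,\ b,\ c,\ ab,\ bc,\ ca,\ abc. \tag{6}$$
The relations of Lemma 3 remain valid after any relabelling, so this rewriting does not affect uniformity. Cyclic relabellings fix $z$, and transpositions invert it.

**Lemma 4.** *Every word is uniform.*

*Proof.* Suppose that $z^ja$ and $z^jab$ are uniform, as they are for $j=0$. Then the following words are uniform in turn:

- $z^jabc$, by (U2);
- $z^jaba=z^{j+1}b$, by (U1), and hence its relabelling $z^{j+1}a$;
- $z^{j+1}aa=z^{j+1}$, by (U2);
- $z^{j+1}ab$, by (U1), since $z^{j+1}ac=z^jca$ is a relabelling of $z^jab$.

Induction on $j$ and (6) finish the proof. ∎

In particular, an element of $G$ that fixes one vertex fixes all of them. So we may identify $X$ with $G$, and $\Gamma$ with the Cayley graph of $G$ with respect to $a,b,c$.

Odd powers of $ab$ are not closed, so $ab$ has order $2m$ and $H=\langle a,b\rangle$ is dihedral of order $4m$. Its elements
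$$h_{2j}=(ab)^j,\qquad h_{2j+1}=(ab)^ja$$
form a cycle $(h_i)_{i\in\mathbb Z/4m}$ in $\Gamma$. From $cac=za$ and $cbc=z^{-1}b$ we get $c(ab)c=(ab)^5$. Therefore
$$c\,h_i\,c=h_{5i}. \tag{7}$$

Suppose $c\in H$. The action on the fibres shows that $c=z^jab$ for some $j$. Then $c$ both centralizes and inverts $z$, so $z^2=1$ and $1=c^2=z^{2j+1}=z$. Hence $|G|=4$ and $\Gamma=K_4$.

Suppose from now on that $c\notin H$. Then $G=H\cup Hc$ has order $8m$. The edges of $\Gamma$ are
$$\{h_i,h_{i+1}\},\qquad \{h_i,h_ic\},\qquad \{ch_i,ch_{i+1}\}=\{h_{5i}c,\,h_{5i+5}c\}.$$
Since $5$ is invertible modulo $4m$, we conclude that $\Gamma\cong GP(4m,5)$ with $m\in\{1,2,3,6\}$.

### The scheme

As $|G|=8m$, the elements (6) represent distinct cosets of $\langle z\rangle$. Put
$$Z_j=z^j+z^{-j},\qquad B_j=(z^j+z^{-j-1})(ab+bc+ca).$$
Summing $z^j$, $z^ja$, $z^jab$ and $abc$ over the six relabellings gives, respectively,
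$$3Z_j,\qquad Z_jA,\qquad B_j,\qquad T=(1+z+\dots+z^5)\,abc, \tag{8}$$
where the last equality follows from (5). The supports of these matrices cover $X\times X$. By Lemma 4, each support lies within a single relation.

Let $\mathcal M'$ be the Bose–Mesner algebra of any scheme that has $\Gamma$ as a relation. We claim that $\mathcal M'$ contains all the matrices (8).

The reduced words of length four beginning with $ab$ are
$$abab=z,\qquad abac=z\,bc,\qquad abcb=z^{-1}ac,\qquad abca=z^2\,bc.$$
Summing over relabellings, we obtain
$$N_4=3Z_1+(2z+2z^{-2}+z^2+z^{-3})(ab+bc+ca).$$
For $m=2,3,6$, the entries of $N_4$ on the support of $Z_1$ equal $6,3,3$, respectively. Its other nonzero entries lie in $\{3\}$, $\{1,4\}$, $\{1,2\}$, respectively. So the support of $Z_1$ is a level set of $N_4$, and $Z_1\in\mathcal M'$. For $m=1$ this is trivial, as $Z_1=2I$.

Each $Z_j$ is a polynomial in $Z_1$, so $Z_j$ and $Z_jA$ lie in $\mathcal M'$. So does $B_j$, because $B_0=N_2$ and $B_j=Z_jB_0-B_{j-1}$. Finally, $T$ is constant on its support, which is the complement of the other supports. This proves the claim.

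Taking $\mathcal M'=\mathcal M$ shows that the supports of the matrices (8) are exactly the relations of our scheme. Taking $\mathcal M'$ arbitrary then shows that the scheme is generated by $\Gamma$.

There are $\lfloor m/2\rfloor+1$ distinct matrices $Z_j$, equally many $Z_jA$, and $\lceil m/2\rceil$ distinct matrices $B_j$. Counting $T$ as well gives
$$d=m+\lfloor m/2\rfloor+2,$$
which equals $3,5,6,11$ for $m=1,2,3,6$. Together with §§3–4, this completes the proof of the theorem. ∎
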